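\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{A short proof of the codimension bound for jumping loci}
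\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann, Riedl, and Tanimoto proved that if the Harder-Narasimhan slopes of a vector bundle jump by $\mu$ along a suitable dominant family of curves, then the codimension of the family is at least a linear function of $\mu$ or of the degree. We give a short proof which works directly with the differential of the evaluation map and uses no birational models. The argument gives an explicit constant and does not require the maps in the family to be birational onto their images.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cE$ be a vector bundle on a smooth complex projective variety $X$. A curve $s: C \to X$ which moves in a dominant family determines two lists of slopes. One comes from the Harder-Narasimhan filtration of $s^{*}\cE$, and the other from the Harder-Narasimhan filtration of $\cE$ with respect to the nef class $s_{*}[C]$. Theorems of Grauert-M\"ulich type (\cite{GM75,Spindler79,Maruyama81,PRT20,LRT23}) give conditions under which the two lists are close when $s$ is general in moduli.

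For special curves the lists can be far apart. Lehmann, Riedl, and Tanimoto showed in \cite{LRT24} that a large difference forces the family to have large codimension. The purpose of this paper is to give a short and self-contained proof of their theorem.

\subsection{Main result}

We use the terminology of \cite{LRT24}. The cone $\Nef_{1}(X) \subset N_{1}(X)_{\mathbb{R}}$ consists of the curve classes that meet all effective divisors non-negatively.

\begin{definition}
Let $\cE$ be a torsion-free sheaf of rank $r>0$ on $X$ and let $\alpha \in \Nef_{1}(X)$. The slope panel $\SP_{X,\alpha}(\cE)$ is the list $a_{1} \geq \ldots \geq a_{r}$ of slopes of the graded pieces of the $\alpha$-Harder-Narasimhan filtration of $\cE$, each repeated according to the rank of the piece. On a curve $C$ we use the usual degree and write $\SP_{C}$.
\end{definition}

Suppose that $W$ is a variety with a morphism $W \to \mathcal{M}_{g,0}(X)$ that is generically finite onto its image. We write $ev^{\nu}: U^{\nu} \to X$ for the evaluation map on the normalized universal family. We set $\codim(W) = \dim(M) - \dim(W)$, where $M$ is any irreducible component of $\mathcal{M}_{g,0}(X)$ containing the image of $W$. If $s: C \to X$ is a general member of the family and $\alpha = s_{*}[C]$ is nef, then the jump of $\cE$ along $W$ is
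\begin{equation*}
\mu = \Vert \SP_{X,\alpha}(\cE) - \SP_{C}((s^{*}\cE)_{tf}) \Vert_{sup}.
\end{equation*}
The subscript $tf$ denotes the quotient by torsion, and can be ignored when $\cE$ is locally free.

\begin{theorem}[{\cite[Theorem 1.3]{LRT24}}] \label{theo:lrt}
Let $\cE$ be a non-zero vector bundle on a smooth projective variety $X$. Let $g \geq 0$, let $H$ be an ample divisor, and let $\mathcal{C} \subset N_{1}(X)_{\mathbb{R}}$ be a closed cone whose non-zero elements are interior to $\Nef_{1}(X)$. There exist affine linear functions $S,L$ with positive leading coefficients such that
\begin{equation*}
\codim(W) \geq S(\mu) \qquad \textrm{or} \qquad \codim(W) \geq L(H \cdot \alpha)
\end{equation*}
for every generically finite $W \to \mathcal{M}_{g,0}(X)$ satisfying:
\begin{itemize}
\item $ev^{\nu}$ is dominant and has connected fibers,
\item the general member of $W$ is birational onto its image, and
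\item $\alpha \in \mathcal{C}$.
\end{itemize}
\end{theorem}

We prove the following statement. It implies Theorem \ref{theo:lrt} as well as the version for torsion-free sheaves in \cite[Theorem 6.9]{LRT24}.

\begin{theorem} \label{theo:main}
Let $\cE$ be a non-zero torsion-free sheaf on a smooth projective variety $X$ of dimension $n$. Let $\mathcal{C} \subset N_{1}(X)_{\mathbb{R}}$ be a closed cone whose non-zero elements are interior to $\Nef_{1}(X)$. There is a constant $\lambda > 0$, depending only on $X$, $\cE$, and $\mathcal{C}$, such that
\begin{equation*}
\mu \leq \lambda \bigl( \codim(W) + (n-1)g + 1 \bigr)
\end{equation*}
for every $g \geq 0$ and every generically finite $W \to \mathcal{M}_{g,0}(X)$ satisfying:
\begin{itemize}
\item $ev^{\nu}$ is dominant and has connected fibers, and
\item $\alpha \in \mathcal{C} \backslash \{0\}$.
\end{itemize}
\end{theorem}

\begin{remark}
One can take $\lambda = 4r/\epsilon + r^{2}/8$, where $r = \rk(\cE)$ and $\epsilon$ is the constant of Construction \ref{cons:constants}. The absence of the function $L$ is only a formal improvement, since $\mu$ is always bounded by a constant multiple of $H \cdot \alpha$.
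\end{remark}

\subsection{Strategy}

To our knowledge the only previous proof of Theorem \ref{theo:lrt} is the original one. It first flattens the family on a birational model $X' \to X$. On $X'$ it applies the Grauert-M\"ulich theorem of \cite{LRT23}, together with results on syzygy bundles (\cite{Butler94}) and on torsion in normal sheaves (\cite{AC81}). Most of the work then goes into comparing stability on $X'$ and on $X$ (\cite[Sections 2--5]{LRT24}). That comparison uses log canonical thresholds of Fitting ideals, boundedness of quotients, resolutions in families, and a finiteness theorem for Harder-Narasimhan filtrations.

We use none of these results. Set $e = \codim(W) + (n-1)g$ and restrict the differential of the evaluation map to the generic curve of the family. A single degree count (Proposition \ref{prop:count}) shows that its kernel has slopes at least $-e-1$ and its cokernel has length at most $e$. The bound on the kernel implies that any gap larger than $e+1$ among the slopes on the curve comes from a subsheaf $\cF \subset \cE$ on $X$. The bound on the cokernel limits the contact of the curve with a divisor at points lying over a set of codimension $2$. Applied to one Pl\"ucker coordinate of $\cF$, it controls the degree that $\cF$ gains when it is saturated on the curve. This estimate is uniform in $\cF$, so no bounded family of subsheaves has to be treated separately.

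Several of the underlying ideas come from earlier work. From \cite{LRT24} we take two principles: contact with a locus of codimension $2$ costs dimension, and the singularities of a subsheaf should be weighed against its degree. Lemma \ref{lemm:descent} is the classical descent step of the Grauert-M\"ulich theorem (see \cite[Section 3.1]{HL97}). It is applied to families of curves in \cite{PRT20,LRT23}, where the kernel is also studied as a subsheaf of a trivial bundle. Lemma \ref{lemm:contact} is a form of the Izumi-Tougeron inequality, and its proof by differentiation goes back to \cite[p.~178]{Tougeron72} (see also \cite[Section 3]{Li18}). The choice of $\epsilon$ follows the lower bound for Seshadri constants of curve classes in \cite[Section 3]{Fulger}.

\section{Background}

Varieties are reduced, irreducible, and defined over $\CC$, and sheaves are coherent. We denote by $\mathcal{M}_{g,0}(X)$ the stack of stable maps to $X$ whose domain is a smooth connected curve of genus $g$.

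\subsection{Slope stability} \label{sect:slopes}

Let $X$ be a smooth projective variety and let $\alpha \in \Nef_{1}(X)$. The $\alpha$-slope of a torsion-free sheaf $\cE$ of rank $r>0$ is $(c_{1}(\cE) \cdot \alpha)/r$. Harder-Narasimhan filtrations exist for this slope function (\cite{CP11,GKP16}). We write $\mu^{max}$ and $\mu^{min}$ for the first and last entries of the slope panel.

If $\SP_{X,\alpha}(\cE) = (a_{1},\ldots,a_{r})$, then as in \cite{Shatz77} the \emph{polygon} of $\cE$ is the concave function
\begin{equation*}
P(k) = a_{1} + \ldots + a_{k}, \qquad k = 0,1,\ldots,r.
\end{equation*}
It is linear between the ranks of consecutive terms of the Harder-Narasimhan filtration. Every subsheaf $\cF \subset \cE$ satisfies
\begin{equation} \label{eq:polygon}
c_{1}(\cF) \cdot \alpha \leq P(\rk(\cF)),
\end{equation}
with equality for the terms of the filtration. To see this, intersect $\cF$ with the filtration and use the semistability of each graded piece.

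We need two standard facts about vector bundles on smooth projective curves over a field of characteristic $0$.
\begin{itemize}
\item Harder-Narasimhan filtrations commute with field extensions. For a bundle on a family of curves over a variety, the generic fiber and a general closed fiber have the same slope panel (\cite[Theorems 1.3.7 and 2.3.2]{HL97}).
\item A tensor product of semistable bundles is semistable (\cite[Theorem 3.1.4]{HL97}). Hence $\mu^{min}(\cF \otimes \cG) = \mu^{min}(\cF) + \mu^{min}(\cG)$.
\end{itemize}

\subsection{Families of curves}

Let $n = \dim(X)$. At a non-constant map of class $\alpha$, the cohomology groups $H^{0}$ and $H^{1}$ of the normal sheaf are tangent and obstruction spaces for $\mathcal{M}_{g,0}(X)$ (\cite[Section 3.4]{Sernesi06}). By Riemann-Roch, every irreducible component $M$ through this map satisfies
\begin{equation} \label{eq:expdim}
\dim(M) \geq -K_{X} \cdot \alpha + (n-3)(1-g).
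\end{equation}

The following notation is in force for the rest of the paper.

\begin{notation} \label{nota:family}
Let $W \to \mathcal{M}_{g,0}(X)$ be a generically finite morphism from a variety, parametrizing a dominant family of class $\alpha \neq 0$. Set
\begin{equation*}
e = \codim(W) + (n-1)g \geq 0.
\end{equation*}
After shrinking $W$ we may assume that it is smooth. The universal family $\pi: U \to W$ then has smooth total space, and we write $ev: U \to X$ for the evaluation map.

From now on $C$ denotes the \emph{generic} fiber of $\pi$, and $s: C \to X$ is the restriction of $ev$. Thus $C$ is a smooth projective curve over $\CC(W)$ with function field $\CC(U)$. Its closed points are the generic points of the prime divisors of $U$ that dominate $W$. Degrees and dimensions of cohomology groups on $C$ are computed over $\CC(W)$. Since $s$ is dominant, every effective divisor $B$ on $X$ pulls back to an effective divisor $s^{*}B$ of degree $B \cdot \alpha$.
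\end{notation}

\section{The differential of the evaluation map}

In this section we turn the codimension of $W$ into information about $ds$. The sheaf $\cE$ plays no role. Define $\cK$ and $\cR$ by the exact sequence
\begin{equation} \label{eq:ds}
0 \to \cK \to T_{U}|_{C} \xrightarrow{ds} s^{*}T_{X} \to \cR \to 0.
\end{equation}
Local sections of $T_{U}|_{C}$ are $\CC$-linear derivations of $\OO_{C}$, and $\cK$ consists of those which kill all functions pulled back from $X$. By generic smoothness $\cR$ is torsion. We let $\ell_{p}$ be its length at a closed point $p \in C$ and set
\begin{equation*}
\delta = h^{0}(C,\cR) = \sum_{p} \ell_{p} \deg(p).
\end{equation*}

\subsection{Kernel and cokernel}

We begin with a familiar observation.

\begin{lemma} \label{lemm:trivial}
If $\cF$ is a subsheaf of a trivial bundle on $C$ and $H^{0}(C,\cF) = 0$, then $\deg(\cF) + \rk(\cF) \leq 0$.
\end{lemma}

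\begin{proof}
Let $k = \rk(\cF)$. Projection to $k$ suitable coordinates embeds $\cF$ in $\OO_{C}^{\oplus k}$. The cokernel is torsion and its space of sections has dimension $-\deg(\cF)$. Since $\cF$ has no sections, the $k$-dimensional space $H^{0}(C,\OO_{C}^{\oplus k})$ injects into this space.
\end{proof}

\begin{proposition} \label{prop:count}
We have $\delta \leq e$. If $\cK \neq 0$, then $\mu^{min}(\cK) \geq -e-1$.
\end{proposition}

\begin{proof}
The differential of $\pi$ gives an exact sequence
\begin{equation} \label{eq:dpi}
0 \to T_{C} \to T_{U}|_{C} \to \OO_{C}^{\oplus \dim(W)} \to 0.
\end{equation}
The maps in our family are non-constant, so $\cK \cap T_{C} = 0$ and $\cK$ embeds in a trivial bundle.

We claim that $H^{0}(C,\cK) = 0$. After shrinking $W$, a section of $\cK$ extends to a vector field $\xi$ on $U$ that is killed by the differential of $ev$. Since $\pi_{*}\OO_{U} = \OO_{W}$, it lifts a vector field $v$ on $W$. As $\pi$ is proper, the flow of $\xi$ identifies nearby fibers over an integral curve of $v$, and these identifications commute with the maps to $X$. Thus $W \to \mathcal{M}_{g,0}(X)$ is constant along the integral curves of $v$. Generic finiteness forces $v=0$, so $\xi$ lies in $\cK \cap T_{C} = 0$.

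Computing with \eqref{eq:ds} and \eqref{eq:dpi}, and then applying \eqref{eq:expdim}, we find
\begin{align*}
\deg(\cK) + \rk(\cK) & = (2-2g + K_{X} \cdot \alpha + \delta) + (\dim(W) + 1 - n) \\
& \geq \delta + 3 - n - 2g + (n-3)(1-g) - \codim(W) \\
& = \delta - e.
\end{align*}
Lemma \ref{lemm:trivial} applied to $\cK$ gives $\delta \leq e$. If $\cK/\cK'$ is a non-zero quotient bundle, then Lemma \ref{lemm:trivial} applied to $\cK'$ gives
\begin{equation*}
\deg(\cK/\cK') + \rk(\cK/\cK') \geq \deg(\cK) + \rk(\cK) \geq -e.
\end{equation*}
So $\cK/\cK'$ has slope at least $-e-1$.
\end{proof}

\subsection{Contact in codimension two}

Given an effective divisor $B$ and a closed subset $Z$ of $X$, we write $(s^{*}B)_{Z}$ for the part of $s^{*}B$ supported on $s^{-1}(Z)$.

\begin{lemma} \label{lemm:contact}
Let $A$ be a very ample divisor on $X$, let $B$ be an effective divisor, and let $Z \subset X$ be a closed subset of codimension at least $2$. Then
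\begin{equation*}
\deg (s^{*}B)_{Z} \leq 2\delta \, (B \cdot A^{n-1}).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $p \in s^{-1}(Z)$. The closure of $p$ in $U$ is a divisor whose image in $X$ has dimension at most $n-2$. Hence $ds$ has rank at most $n-1$ at $p$, so $\ell_{p} \geq 1$.

Choose a closed point $x$ in the closure of $s(p)$ and a uniformizer $t$ of $\OO_{C,p}$. Let $\partial$ be a vector field on $X$ defined near $x$. Since $t^{\ell_{p}}$ kills $\cR_{p}$, there is a derivation $\xi$ of $\OO_{C,p}$ with $ds(\xi) = t^{\ell_{p}} s^{*}\partial$. This means that $\xi(s^{*}f) = t^{\ell_{p}} s^{*}(\partial f)$ for all $f \in \OO_{X,x}$. A derivation of $\OO_{C,p}$ lowers the order of vanishing by at most one, so
\begin{equation} \label{eq:derivative}
\ord_{p}(s^{*}f) \leq \ord_{p}(s^{*}(\partial f)) + \ell_{p} + 1.
\end{equation}

Now let $f$ be a local equation for $B$ and let $m$ be its multiplicity at $x$. Cutting with general members of $|A|$ through $x$ shows that $m \leq B \cdot A^{n-1}$. In local coordinates at $x$, some partial derivative of $f$ of order $m$ is a unit. Applying \eqref{eq:derivative} $m$ times, we obtain
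\begin{equation*}
\ord_{p}(s^{*}B) \leq m(\ell_{p}+1) \leq 2\ell_{p} \, (B \cdot A^{n-1}).
\end{equation*}
Multiply by $\deg(p)$ and sum over $p \in s^{-1}(Z)$.
\end{proof}

\section{Bounds on jumping loci}

We now prove Theorem \ref{theo:main}. Throughout this section $X$, $\cE$, $\mathcal{C}$, and $W$ satisfy its hypotheses, and $r = \rk(\cE)$. We first make some choices which do not depend on $W$ or $g$.

\begin{construction} \label{cons:constants}
Twisting $\cE$ by a line bundle shifts both slope panels by the same amount and leaves $\mu$ unchanged. So we may assume that $\cE^{\vee}$ is globally generated. Then $r$ general sections of $\cE^{\vee}$ embed $\cE$ in $\OO_{X}^{\oplus r}$ with torsion cokernel. Choose a very ample effective divisor $A$ whose ideal kills the cokernel, so that
\begin{equation*}
\OO_{X}(-A)^{\oplus r} \subset \cE \subset \OO_{X}^{\oplus r}.
\end{equation*}
The unit vectors in $\mathcal{C}$, for any norm, form a compact subset of the interior of $\Nef_{1}(X)$. Hence there is an $\epsilon > 0$ such that
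\begin{equation} \label{eq:epsilon}
\beta - \epsilon (A \cdot \beta) A^{n-1} \in \Nef_{1}(X) \qquad \textrm{for all } \beta \in \mathcal{C}.
\end{equation}
\end{construction}

Let $\cE_{C} = (s^{*}\cE)_{tf}$. This is the image of $s^{*}\cE$ in $\OO_{C}^{\oplus r}$, and so
\begin{equation} \label{eq:sandwich}
\OO_{C}(-s^{*}A)^{\oplus r} \subset \cE_{C} \subset \OO_{C}^{\oplus r}.
\end{equation}
The sheaf $(ev^{*}\cE)_{tf}$ is locally free in codimension $1$, hence along a general fiber of $\pi$, where it restricts to the torsion-free pullback of $\cE$. By Section \ref{sect:slopes} we can therefore compute $\mu$ on the generic curve. That is, $\mu = \max_{k} |a_{k} - b_{k}|$, where
\begin{equation*}
(a_{1},\ldots,a_{r}) = \SP_{X,\alpha}(\cE) \qquad \textrm{and} \qquad (b_{1},\ldots,b_{r}) = \SP_{C}(\cE_{C}).
\end{equation*}
For a saturated subsheaf $\cF \subset \cE$, we denote by $\cF_{C}$ the subbundle of $\cE_{C}$ that agrees with $s^{*}\cF$ at the generic point of $C$.

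\subsection{Grauert-M\"ulich}

The next lemma is the only place where the connectedness of the fibers is used.

\begin{lemma} \label{lemm:descent}
Suppose that $b_{k} - b_{k+1} > e+1$, and let $\cG$ be the term of rank $k$ in the Harder-Narasimhan filtration of $\cE_{C}$. Then $\cG = \cF_{C}$ for a saturated subsheaf $\cF \subset \cE$.
\end{lemma}

\begin{proof}
Let the derivations in $\cK$ act on $\OO_{C}^{\oplus r}$ entry by entry. They kill the pullbacks of local sections of $\cE$, so by the Leibniz rule they preserve $\cE_{C}$. The Leibniz rule also shows that
\begin{equation*}
\cK \otimes \cG \to \cE_{C}/\cG, \qquad \xi \otimes u \mapsto \xi(u) \bmod \cG
\end{equation*}
is a well-defined $\OO_{C}$-linear map. This map vanishes, because if $\cK \neq 0$ then Proposition \ref{prop:count} gives
\begin{equation*}
\mu^{min}(\cK \otimes \cG) \geq b_{k} - e - 1 > b_{k+1} = \mu^{max}(\cE_{C}/\cG).
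\end{equation*}
Thus the generic stalk $G \subset \CC(U)^{\oplus r}$ of $\cG$ is preserved by every $\CC(X)$-linear derivation $\xi$ of $\CC(U)$.

After permuting coordinates, $G$ is the row space of a block matrix $(I_{k} \mid N)$. Applying $\xi$ to a row gives a vector in $G$ whose first $k$ entries vanish, and such a vector is zero. So the entries of $N$ are killed by every $\xi$. In characteristic $0$ this means that they are algebraic over $\CC(X)$.

A general fiber of $ev^{\nu}$ is normal and connected, hence irreducible. Therefore $\CC(X)$ is algebraically closed in $\CC(U)$, and $N$ has entries in $\CC(X)$. We take $\cF$ to be the intersection of $\cE$ with the row space of $(I_{k} \mid N)$ in $\CC(X)^{\oplus r}$.
\end{proof}

\subsection{Degrees of subsheaves}

Define
\begin{equation*}
\theta = \min \left\{ 1, \frac{2e}{\epsilon (A \cdot \alpha)} \right\}.
\end{equation*}
For every effective divisor $B$ and every closed subset $Z \subset X$ of codimension at least $2$ we have
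\begin{equation} \label{eq:fraction}
\deg (s^{*}B)_{Z} \leq \theta \, (B \cdot \alpha).
\end{equation}
This is clear when $\theta = 1$. Otherwise it follows from Lemma \ref{lemm:contact}, since $\delta \leq e$ by Proposition \ref{prop:count} and $\epsilon (A \cdot \alpha)(B \cdot A^{n-1}) \leq B \cdot \alpha$ by \eqref{eq:epsilon}. This is our only use of the assumption $\alpha \in \mathcal{C}$.

\begin{lemma} \label{lemm:degrees}
Every saturated subsheaf $\cF \subset \cE$ of rank $k$ satisfies
\begin{equation*}
c_{1}(\cF) \cdot \alpha - k\theta (A \cdot \alpha) \leq \deg(\cF_{C}) \leq (1-\theta) \, c_{1}(\cF) \cdot \alpha.
\end{equation*}
\end{lemma}

\begin{proof}
Let $Z$ be the locus where $\cE$ or $\cE/\cF$ is not locally free. It has codimension at least $2$. Taking exterior powers, and a double dual on $X$, gives inclusions of invertible sheaves into trivial bundles
\begin{equation*}
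\det(\cF) \subset {\textstyle \bigwedge^{k}} \OO_{X}^{\oplus r} \qquad \textrm{and} \qquad \det(\cF_{C}) \subset {\textstyle \bigwedge^{k}} \cE_{C} \subset {\textstyle \bigwedge^{k}} \OO_{C}^{\oplus r}.
\end{equation*}
Away from $Z$ the sheaf $\cF$ is a subbundle of the bundle $\cE$. Thus $s^{*}\det(\cF)$ and $\det(\cF_{C})$ are subsheaves of $\bigwedge^{k} \OO_{C}^{\oplus r}$ which agree away from $s^{-1}(Z)$.

For the upper bound, choose a coordinate projection $\bigwedge^{k} \OO_{X}^{\oplus r} \to \OO_{X}$ that is non-zero on $\det(\cF)$. It identifies $\det(\cF)$ with $\OO_{X}(-B)$ for an effective divisor $B$. The same coordinate identifies $\det(\cF_{C})$ with $\OO_{C}(-B')$ for an effective divisor $B'$, and $B'$ agrees with $s^{*}B$ away from $s^{-1}(Z)$. By \eqref{eq:fraction},
\begin{equation*}
-\deg(\cF_{C}) = \deg(B') \geq (1-\theta)(B \cdot \alpha) = -(1-\theta) \, c_{1}(\cF) \cdot \alpha.
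\end{equation*}

For the lower bound, set $D = (s^{*}A)_{Z}$. The sheaf $(s^{*}\det(\cF))(-kD)$ is contained in $\bigwedge^{k}\cE_{C}$: we have seen this away from $s^{-1}(Z)$, and at the points of $s^{-1}(Z)$ it follows from \eqref{eq:sandwich}. It is therefore contained in its saturation in $\bigwedge^{k}\cE_{C}$, which is $\det(\cF_{C})$. Since $\deg(D) \leq \theta (A \cdot \alpha)$ by \eqref{eq:fraction}, the lower bound follows.
\end{proof}

\subsection{Comparing polygons}

It remains to pass from degrees of subsheaves to slope panels.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $P(k) = a_{1} + \ldots + a_{k}$ and $Q(k) = b_{1} + \ldots + b_{k}$ be the polygons of $\cE$ and $\cE_{C}$. Set $\kappa = r\theta(A \cdot \alpha)$, so that $\kappa \leq 2re/\epsilon$. We will show that for $0 \leq k \leq r$
\begin{equation} \label{eq:compare}
-\kappa \leq Q(k) - P(k) \leq \kappa + \frac{e+1}{2} \, k(r-k).
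\end{equation}

If $\cF$ is a term of rank $k$ in the $\alpha$-Harder-Narasimhan filtration of $\cE$, then \eqref{eq:polygon} and Lemma \ref{lemm:degrees} give $Q(k) \geq \deg(\cF_{C}) \geq P(k) - \kappa$. Between two consecutive such ranks $P$ is linear and $Q$ is concave. This proves the left inequality for all $k$.

For the right inequality, call $k$ a \emph{break} if $k \in \{0,r\}$ or if $b_{k} - b_{k+1} > e+1$. At a break we have $Q(k) = \deg(\cF_{C})$ for some saturated $\cF \subset \cE$ of rank $k$. Indeed, we can take $0$, $\cE$, or the subsheaf given by Lemma \ref{lemm:descent}. Since $\cE$ contains $\OO_{X}(-A)^{\oplus k}$, we also have $P(k) \geq -k(A \cdot \alpha)$. Using Lemma \ref{lemm:degrees}, \eqref{eq:polygon}, and $0 \leq \theta \leq 1$, we get
\begin{equation*}
Q(k) \leq (1-\theta) \, c_{1}(\cF) \cdot \alpha \leq (1-\theta) P(k) \leq P(k) + \kappa.
\end{equation*}
Thus the function $\Phi(k) = Q(k) - P(k) - \frac{e+1}{2}k(r-k)$ is at most $\kappa$ at every break. If $k$ is not a break, then
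\begin{equation*}
\Phi(k+1) - 2\Phi(k) + \Phi(k-1) = (a_{k} - a_{k+1}) - (b_{k} - b_{k+1}) + (e+1) \geq 0.
\end{equation*}
So $\Phi$ is convex between consecutive breaks, and hence $\Phi \leq \kappa$ everywhere. This proves \eqref{eq:compare}.

Finally, $b_{k} - a_{k}$ is the difference of the values of $Q-P$ at $k$ and at $k-1$. By \eqref{eq:compare} all values of $Q-P$ lie in the interval $[-\kappa, \kappa + (e+1)r^{2}/8]$. Therefore
\begin{equation*}
\mu \leq 2\kappa + \frac{(e+1)r^{2}}{8} \leq \left( \frac{4r}{\epsilon} + \frac{r^{2}}{8} \right)(e+1).
\end{equation*}
This is the desired bound with $\lambda = 4r/\epsilon + r^{2}/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lrt}]
A map which is birational onto its image has non-zero class, so Theorem \ref{theo:main} applies. It shows that the first alternative always holds with $S(x) = x/\lambda - (n-1)g - 1$. We may take $L(x) = x$.
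\end{proof}

\end{document}
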